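# Spectral sparsification in catalytic logspace by reversible conditional expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcussen, Pyne and Rubinfeld proved that a catalytic logspace machine can output an $\varepsilon$-spectral sparsifier with $O(n\varepsilon^{-2}\log n)$ edges. Their proof uses the compress-or-random method with an in-place arithmetic coder. We give a short proof that needs neither. One pass over the catalytic tape rewrites any initial content into a good sample of edges, while carrying a single $O(\log n)$-bit integer. The machine prints the sample and runs the pass backwards. The proof also covers edge weights given in binary.

## 1. Introduction

A *catalytic logspace machine* [BCKLS14] has a read-only input, a write-only output, a work tape of logarithmic length, and a catalytic tape of polynomial length. The catalytic tape starts with arbitrary content, which must be restored when the machine halts. In the class $\mathsf{searchCL}$, the output may depend on this content but must always be a valid solution. When we say that a *function* is computable in $\mathsf{CL}$, the output has polynomial length and does not depend on this content.

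Write $L_G$ for the Laplacian of $G$, $\preceq$ for the Loewner order, and $\|\cdot\|$ for the operator norm. We ignore loops, since they do not affect $L_G$.

**Theorem 1.** There is a $\mathsf{searchCL}$ algorithm that takes an undirected graph $G$ on $n$ vertices, with positive rational edge weights, and a rational $\varepsilon>0$. It outputs a reweighted subgraph $H$ with at most $32\,n\varepsilon^{-2}\lceil\log_2 4n\rceil$ edges such that
$$(1-\varepsilon)L_G\preceq L_H\preceq(1+\varepsilon)L_G. \tag{1}$$

### Previous work

Spielman and Srivastava [SS11] obtained $O(n\varepsilon^{-2}\log n)$ edges by sampling according to effective resistances. Batson, Spielman and Srivastava [BSS12] obtained $O(n\varepsilon^{-2})$ edges in deterministic polynomial time. As observed in [MPR26], the bounded-independence sampling of Doron, Murtagh, Vadhan and Zuckerman [DMVZ24] gives $O(n^{1+\gamma}\varepsilon^{-2})$ edges in catalytic logspace, for each fixed $\gamma>0$.

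For unweighted graphs, and without the explicit constant, Theorem 1 is the main theorem of Marcussen, Pyne and Rubinfeld [MPR26]. To our knowledge theirs is the only previous proof. It has four parts:

1. Construct a pessimistic estimator, using Lieb's concavity theorem, trace moments and an approximate pseudoinverse.
2. Convert the estimator into a semimeasure under which bad samples are compressible.
3. Implement arithmetic encoding and decoding in place. This involves undetermined output bits, buffers, headers, and the choice of a prefix with a "final compression record".
4. Test many sections of the tape. If all are bad, compress them, find a sparsifier by exhaustive search in the freed space, and decompress.

### What is new

Our contribution is the direct proof of Lemma 2, which replaces parts 2–4 by two short loops with one invariant. It carries out the method of conditional expectations reversibly, on the catalytic tape itself. The algorithm treats all tapes alike, frees no space, and has no fallback search.

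Part 1 also becomes shorter. We sample with replacement, so the edge count is automatic. We invert a reduced Laplacian exactly, so the only approximation error comes from truncating and rounding one Taylor series. No lemma of [MPR26] is used.

### Credit for ideas

Pessimistic estimators are due to Raghavan [Rag88]. The estimator in Section 3 is not new. It comes from the matrix Chernoff argument of Ahlswede and Winter [AW02], as derandomized by Wigderson and Xiao [WX08]; see [Zou12, dCHS16] for its use in sparsification.

The idea of combining an estimator with entropy coding on a catalytic tape, keeping a prefix unencoded, is from [MPR26]. Our update rule is a variant of the decoding step in Duda's asymmetric numeral systems [Dud13]. The carried integer plays the role of the routing tag in [CGMPS25].

### Standard tools

**Fact A (arithmetic).** Represent rationals as pairs of binary integers, not necessarily in lowest terms. The following are computable exactly in $\mathsf{CL}$:

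- sums and products of lists of rationals, quotients, comparisons and ceilings;
- powers of a rational matrix, with the exponent in unary, and the inverse of a nonsingular rational matrix.

The first group is in uniform $\mathsf{TC}^0$ [HAB02]. After clearing denominators, matrix powers are in uniform $\mathsf{TC}^1$ by repeated squaring, and inverses are too, by [Ber84] and Cramer's rule. Logspace-uniform $\mathsf{TC}^1$ is contained in $\mathsf{CL}$ [BCKLS14].

Functions computable in $\mathsf{CL}$ are closed under composition, by the usual logspace argument: recompute intermediate bits on demand, and give each subroutine its own section of the catalytic tape.

**Fact B (Golden–Thompson inequality [Gol65, Tho65]).** For real symmetric matrices $S$ and $X$,
$$\operatorname{Tr}e^{S+X}\le\operatorname{Tr}(e^Se^X).$$

We need only an easy special case of Fact B, which is proved in the appendix.

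## 2. Reversible conditional expectations

In this section all objects may depend on the machine's input, which we omit from the notation. Let $N\ge2$ be a power of two and let $T\ge1$ be an integer. Both are polynomially bounded in the input length and computable in logspace.

Put $\Sigma=\{0,\dots,N-1\}$. We write $\Sigma^{\le T}$ for the strings of length at most $T$, $\emptyset$ for the empty string, and $xa$ for the string $x$ followed by the symbol $a$. The expectation $\mathbb E_a$ is over uniform $a\in\Sigma$.

**Lemma 2.** Suppose that $\Phi:\Sigma^{\le T}\to[0,\infty)$ satisfies:

- **(a)** $\Phi(\emptyset)\le 1/2$;
- **(b)** $\mathbb E_a\,\Phi(xa)\le\Phi(x)$ whenever $|x|<T$;
- **(c)** some integer-valued function $F$, computable in $\mathsf{CL}$, has $|F(x)-8T\Phi(x)|\le1$ for all $x$.

Let $\mathrm{Out}$ be any function computable in $\mathsf{CL}$. Then there is a catalytic logspace machine that, for every initial tape, prints $\mathrm{Out}(x)$ for some $x\in\Sigma^T$ with $\Phi(x)\le1$.

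**Proof.** Give each string the integer *capacity*
$$g(x)=\max\{0,\ 6T+2|x|-F(x)\}.$$
This function is computable in $\mathsf{CL}$, and $g\le 8T+1$ because $F\ge-1$. It has three properties.

**(i)** $g(\emptyset)>0$. This holds because $F(\emptyset)\le4T+1<6T$.

**(ii)** If $|x|=T$ and $g(x)>0$, then $\Phi(x)\le1$. Indeed, $8T\Phi(x)\le F(x)+1\le8T$.

**(iii)** If $|x|<T$, then $\sum_a g(xa)\ge Ng(x)$. Indeed, (b) and (c) give $\mathbb E_aF(xa)\le F(x)+2$. Hence $\mathbb E_a\,g(xa)\ge 6T+2|x|-F(x)$, and also $\mathbb E_a\,g(xa)\ge0$.

For $0\le a\le N$, define
$$C(x,a)=\sum_{b<a}g(xb).$$
As $a$ ranges over $\Sigma$, the intervals $[C(x,a),C(x,a+1))$ partition $[0,C(x,N))$. The interval of $a$ has length $g(xa)$.

View the first $T\log_2N$ catalytic bits as registers $R_1,\dots,R_T\in\Sigma$, and write $R_{<i}$ for the current string $R_1\cdots R_{i-1}$. The machine runs the following program.

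```
z ← 0
for i = 1, ..., T:
    u ← N·z + R_i
    find the symbol a with C(R_{<i}, a) ≤ u < C(R_{<i}, a+1)
    R_i ← a;   z ← u − C(R_{<i}, a)

print Out(R_1 ... R_T)

for i = T, ..., 1:
    u ← z + C(R_{<i}, R_i)
    R_i ← u mod N;   z ← ⌊u/N⌋
```

*Correctness.* We claim that after round $i$ of the first loop,
$$0\le z<g(R_1\cdots R_i). \tag{2}$$
For $i=0$ this is (i). Suppose it holds after round $i-1$, and put $x=R_{<i}$. By (iii),
$$0\le u\le N(g(x)-1)+(N-1)<Ng(x)\le C(x,N).$$
So exactly one symbol $a$ has $u$ in its interval. The new $z$ is the offset of $u$ in that interval, whose length is $g(xa)$. This proves (2).

At $i=T$, the invariant gives $g(R_1\cdots R_T)>0$. By (ii), $\Phi(R_1\cdots R_T)\le1$.

*Restoration.* Round $i$ of either loop leaves all registers other than $R_i$ unchanged. Started from the values of $z,R_1,\dots,R_T$ left by round $i$ of the first loop, round $i$ of the second loop recomputes the same $u$. Division with remainder then recovers the previous $z$ and $R_i$. The second loop therefore undoes the first, round by round.

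*Space.* The integers $i,a,z,u$ and the partial sums defining $C$ are at most $N(8T+1)$, so they fit on the work tape. The subroutines for $g$ and $\mathrm{Out}$ treat the registers as read-only input. They use, and restore, a separate section of the catalytic tape. ∎

The usual greedy rule picks the best symbol, and writing it would destroy the old content of $R_i$. Here the old content helps to pick the symbol, and whatever the symbol fails to record stays in $z$. Invariant (2) keeps this leftover from growing, and it also certifies that the final string is good.

## 3. Proof of Theorem 1

If $\varepsilon\ge1$, print the graph with no edges. Otherwise let $k=\lceil1/\varepsilon\rceil\le2/\varepsilon$, and let $m$ be the number of edges of $G$. If $m\le k$, print $G$. So assume $k<m$.

Let $N$ be the least power of two with $N\ge2m$, and set
$$\ell=\lceil\log_24n\rceil,\qquad T=8nk^2\ell,\qquad \theta=\frac1{4nk},\qquad \delta=2n\theta^2 .$$
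Then $N$ and $T$ are polynomially bounded, and
$$T\le32n\varepsilon^{-2}\ell,\qquad \theta T=2k\ell,\qquad \delta T=\ell .$$

### Step 1: Remove the kernel

Call the least vertex of each component of $G$ a *root*. Adding a constant to a vector on one component does not change the Laplacian quadratic form of $G$, or of any reweighted subgraph. It therefore suffices to verify (1) on vectors that vanish at the roots.

From now on, delete the rows and columns of the roots from all Laplacians. The resulting matrices are $d\times d$, with $1\le d<n$. The matrix $L=L_G$ is now positive definite, because a vector that is constant on components and zero at the roots is zero.

Write $L=\sum_eL_e$, where $L_e$ is the Laplacian of the single edge $e$ with its weight $w_e$. Each $L_e$ is positive semidefinite of rank one, since at most one endpoint of $e$ is a root.

### Step 2: Read strings as subgraphs

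The *leverage scores* $r_e=\operatorname{Tr}(L^{-1}L_e)$ are positive and sum to $d<n$. Going through the edges in input order, assign to $e$ the next
$$c_e=\left\lceil \frac{Nr_e}{2n}\right\rceil$$
symbols of $\Sigma$. There are enough symbols, because $\sum_ec_e\le N/2+m\le N$.

Put $B_a=(N/c_e)L_e$ if the symbol $a$ is assigned to $e$, and $B_a=0$ if $a$ is unassigned. Then $\mathbb E_aB_a=L$.

For $x\in\Sigma^T$, let $H_x$ be the subgraph in which $e$ receives weight $Nw_e/(Tc_e)$ for each position of $x$ holding a symbol assigned to $e$. It has at most $T$ edges, and
$$L_{H_x}=\frac1T\sum_{i=1}^TB_{x_i}.$$

For the analysis, put $A_a=L^{-1/2}B_aL^{-1/2}$. This matrix is positive semidefinite, and its trace is either $0$ or $Nr_e/c_e\le2n$. Hence
$$0\preceq A_a\preceq2nI,\qquad \mathbb E_aA_a=I. \tag{3}$$

### Step 3: The estimator

For $a\in\Sigma$ and $x\in\Sigma^{\le T}$, define
$$X_a=\theta(A_a-I),\qquad S_x=\sum_{i=1}^{|x|}X_{x_i},\qquad \Phi(x)=\frac{\operatorname{Tr}\cosh S_x}{2d\,(1+\delta)^{|x|}} .$$
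We check the three hypotheses of Lemma 2.

**(a)** Since $S_\emptyset=0$, we have $\Phi(\emptyset)=1/2$.

**(b)** By (3), $\|X_a\|\le2n\theta\le1/2$ and $\mathbb E_aX_a=0$. Since $A_a^2\preceq2nA_a$, we also have
$$\mathbb E_aX_a^2=\theta^2(\mathbb E_aA_a^2-I)\preceq\delta I.$$
The inequality $e^y\le1+y+y^2$ for $|y|\le1$ now gives $\mathbb E_a\,e^{\pm X_a}\preceq(1+\delta)I$. By Fact B, for either sign,
$$\mathbb E_a\operatorname{Tr}e^{\pm(S_x+X_a)}\le\operatorname{Tr}\big(e^{\pm S_x}\,\mathbb E_a\,e^{\pm X_a}\big)\le(1+\delta)\operatorname{Tr}e^{\pm S_x}.$$
Averaging over the two signs gives $\mathbb E_a\Phi(xa)\le\Phi(x)$.

**(c)** Let $p(y)=\sum_{j=0}^{2T}y^{2j}/(2j)!$. For $|y|\le T/2$,
$$0\le\cosh y-p(y)=\sum_{j>2T}4^{-j}\frac{(2y)^{2j}}{(2j)!}\le4^{-2T}e^T\le4^{-T}\le\frac1{4T}.$$
This applies to every eigenvalue of $S_x$, since $\|S_x\|\le T/2$. Define
$$F(x)=\left\lceil 8T\cdot\frac{\operatorname{Tr}p(S_x)}{2d\,(1+\delta)^{|x|}}\right\rceil .$$
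The number inside the ceiling lies in $[8T\Phi(x)-1,\ 8T\Phi(x)]$. Thus $|F(x)-8T\Phi(x)|\le1$.

To compute $F$, observe that $S_x$ is similar to the rational matrix
$$M_x=L^{-1/2}S_xL^{1/2}=\theta\sum_{i=1}^{|x|}\big(L^{-1}B_{x_i}-I\big),$$
so $\operatorname{Tr}p(S_x)=\operatorname{Tr}p(M_x)$. The computation has four stages:

1. Find the components and roots from the nonzero entries of $(I+\mathrm{Adj})^n$, where $\mathrm{Adj}$ is the $n\times n$ adjacency matrix.
2. Form $L$ and invert it.
3. Compute the numbers $r_e$ and $c_e$ and the matrix $M_x$.
4. Compute the powers $M_x^{2j}$ for $j\le2T$, and evaluate the formula for $F(x)$.

Each stage is exact arithmetic covered by Fact A. So $F$ is computable in $\mathsf{CL}$. The same is true of $\mathrm{Out}(x)=H_x$, which needs only the numbers $c_e$.

### Step 4: Conclusion

By Lemma 2, a catalytic logspace machine prints $H_x$ for some $x\in\Sigma^T$ with $\Phi(x)\le1$. For this $x$,
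$$e^{\|S_x\|}\le2\operatorname{Tr}\cosh S_x\le4d\,(1+\delta)^T\le4n\,e^{\ell}\le e^{2\ell}.$$
Since $S_x=\theta T\,(L^{-1/2}L_{H_x}L^{-1/2}-I)$, it follows that
$$\big\|L^{-1/2}L_{H_x}L^{-1/2}-I\big\|\le\frac{2\ell}{\theta T}=\frac1k\le\varepsilon .$$
This is (1) for the reduced Laplacians, which suffices by Step 1. The graph $H_x$ has at most $T\le32n\varepsilon^{-2}\lceil\log_24n\rceil$ edges. ∎

## Appendix: the case of Golden–Thompson used above

We applied Fact B only to $X=\pm X_a$, which has the form $cP+c'I$, where $c,c'$ are real and $P=vv^{\mathsf T}$ for a unit vector $v$. The term $c'I$ multiplies both sides of the inequality by $e^{c'}$, so assume $c'=0$.

Put $M=S+tP$ and
$$h(t)=\frac{d}{dt}\operatorname{Tr}e^{M}=v^{\mathsf T}e^{M}v .$$
For $0\le s\le1$, Jensen's inequality in an eigenbasis of $M$ gives $v^{\mathsf T}e^{sM}v\le h(t)^s$. Duhamel's formula $\frac d{dt}e^M=\int_0^1e^{sM}Pe^{(1-s)M}\,ds$ then yields
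$$h'(t)=\int_0^1\big(v^{\mathsf T}e^{sM}v\big)\big(v^{\mathsf T}e^{(1-s)M}v\big)\,ds\le h(t).$$
So $h(t)\le e^th(0)$ for $t\ge0$, and $h(t)\ge e^th(0)$ for $t\le0$. Integrating from $0$ to $c$ gives, for either sign of $c$,
$$\operatorname{Tr}e^{S+cP}\le\operatorname{Tr}e^S+(e^c-1)\,v^{\mathsf T}e^Sv=\operatorname{Tr}(e^Se^{cP}),$$
where the last equality uses $e^{cP}=I+(e^c-1)P$. ∎

## References

- **[AW02]** R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory* 48, 2002.
- **[BCKLS14]** H. Buhrman, R. Cleve, M. Koucký, B. Loff and F. Speelman. Computing with a full memory: catalytic space. *STOC* 2014, 857–866.
- **[Ber84]** S. Berkowitz. On computing the determinant in small parallel time using a small number of processors. *Inform. Process. Lett.* 18, 1984.
- **[BSS12]** J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41, 2012.
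- **[CGMPS25]** J. Cook, S. Ghentiyala, I. Mertz, E. Pyne and N. Sheffield. The structure of in-place space-bounded computation. arXiv:2510.12005.
- **[dCHS16]** M. de Carli Silva, N. Harvey and C. Sato. Sparse sums of positive semidefinite matrices. *ACM Trans. Algorithms* 12, 2016. arXiv:1107.0088.
- **[DMVZ24]** D. Doron, J. Murtagh, S. Vadhan and D. Zuckerman. Spectral sparsification via bounded-independence sampling. arXiv:2002.11237. Journal version in *ACM Trans. Comput. Theory*, 2024.
- **[Dud13]** J. Duda. Asymmetric numeral systems: entropy coding combining speed of Huffman coding with compression rate of arithmetic coding. arXiv:1311.2540.
- **[Gol65]** S. Golden. Lower bounds for the Helmholtz function. *Phys. Rev.* 137, 1965.
- **[HAB02]** W. Hesse, E. Allender and D. A. Mix Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *J. Comput. System Sci.* 65, 2002.
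- **[MPR26]** C. Marcussen, E. Pyne and R. Rubinfeld. Graph spectral sparsification is in catalytic logspace. arXiv:2608.21594.
- **[Rag88]** P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. *J. Comput. System Sci.* 37, 1988.
- **[SS11]** D. Spielman and N. Srivastava. Graph sparsification by effective resistances. *SIAM J. Comput.* 40, 2011.
- **[Tho65]** C. Thompson. Inequality with applications in statistical mechanics. *J. Math. Phys.* 6, 1965.
- **[WX08]** A. Wigderson and D. Xiao. Derandomizing the Ahlswede–Winter matrix-valued Chernoff bound using pessimistic estimators, and applications. *Theory of Computing* 4, 2008.
- **[Zou12]** A. Zouzias. A matrix hyperbolic cosine algorithm and applications. *ICALP* 2012. arXiv:1103.2793.
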